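\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dt}{\!\cdot\!}

\begin{document}

\begin{center}
{\Large\bf Resummation of the First Power Correction\\[1mm]
for Jets Initiated by Massive Quarks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Threshold resummation for jets initiated by a quark of mass $m\ll Q$ is known
at leading power in $1/(Nr)$, where $N$ is the moment variable and $r=m^2/Q^2$.
We extend it to the next power. To all orders, the relative $1/(Nr)$ correction
is a single function $K(\alpha_S)$ of the coupling at the soft scale $m/(Nr)$.
It involves no new hard coefficient and no new anomalous dimension.
We compute $K$ in the heavy quark effective theory, at two loops in QCD and at
three loops in the Abelian theory. This resums the four highest towers of
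power-suppressed logarithms and fixes all such logarithms at three loops.
We also point out that the value of $D_2$ extracted from the cusp anomalous
dimension needs an extra $\beta_0$ term before it is used in the resummation formula.
\end{abstract}

\noindent
Aglietti, Di Giustino, Ferrera and Trentadue \cite{ADFT1,ADFT2} considered the mass
distribution of a jet initiated by a quark of mass $m$ at a hard scale $Q\gg m$.
Its $N$-moments differ from the massless ones by a universal factor,
\begin{equation}
J_N(Q^2;m^2)=J_N(Q^2)\,\delta_N(Q^2;m^2)\,.
\end{equation}
For $r=m^2/Q^2\to0$ this factor depends on $N$ through $\rho\equiv Nr$,
and at large $\rho$ it tends to
\begin{equation}
\label{LP}
\delta^{(0)}_N=C\exp\!\int_0^1\!\!dy\,\frac{e^{-\rho y}-1}{y}
\Bigg\{\!-\!\!\int_{m^2y^2}^{m^2y}\!\frac{dk_\perp^2}{k_\perp^2}A[\alpha_S(k_\perp^2)]
-B[\alpha_S(m^2y)]+D[\alpha_S(m^2y^2)]\Bigg\}.
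\end{equation}
Here $C$ is independent of $N$, $A=\sum_nA_n\alpha_S^n$ is the light-like cusp anomalous
dimension, and $B$ and $D$ have similar expansions.
We have written $e^{-\rho y}$ for the kernel $(1-y)^{r(N-1)}$ of \cite{ADFT1}.
The difference is of order $1/\rho$ and was neglected there. With our choice, each
order of (\ref{LP}) is a polynomial in $\log\rho$, up to exponentially small terms.

The leading power is now well understood. The coefficient $D_2$ was studied with
the massive form factor in \cite{MM} and with the angle-dependent cusp anomalous
dimension in \cite{ADFT2}. The latter has since reached four loops \cite{Kid}.
In the heavy quark effective theory (HQET), Eq.~(\ref{LP}) is described by a
Wilson-line jet function \cite{FHMS}, known at two \cite{JSS} and three loops \cite{CBMS}.
The full dependence on $\rho$ is known only at fixed order, through two loops \cite{HLS}.
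As far as we know, no power correction to (\ref{LP}) has been resummed.

In this note we show that, to all orders in $\alpha_S$,
\begin{equation}
\label{main}
\delta_N=\delta_N^{(0)}\left\{1+\frac{K[\alpha_S(\mu_s^2)]}{\rho}
+\mathcal O\!\left(\frac1{\rho^2}\right)\right\},\qquad
\mu_s\equiv\frac{m}{\rho\,e^{\gamma_E}}\,,
\end{equation}
where $K(\alpha_S)=\sum_nK_n\alpha_S^n$ has purely numerical coefficients.
We then compute $K_1$, $K_2$ and the Abelian part of $K_3$; the results are
Eqs.~(\ref{K12}) and (\ref{K3}). The correction in (\ref{main}) is larger by a factor $1/r$
than an ordinary $1/N$ term.

We combine two known tools. One is the expansion of the worldline around a straight
path \cite{LSW}. The other is HQET with reparametrization invariance \cite{LM}, which
Engel used to extend the Low--Burnett--Kroll theorem of QED to all orders \cite{Engel}.
As usual for factorization formulae, the all-order argument relies on the expansion
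by regions \cite{BS}. We work in $d=4-2\eps$ dimensions, with the pole mass and the
$\overline{\rm MS}$ coupling for $n_f$ massless flavors. Closed loops of the massive
quark are omitted. We write $a=\alpha_S/(4\pi)$, $z(n)$ for the zeta function, and
\[
\frac{da}{d\log\mu^2}=-\beta_0a^2-\beta_1a^3-\dots,\qquad
\beta_0=\frac{11}3C_A-\frac23n_f\,.
\]

\medskip
Let us first derive Eq.~(\ref{main}). Let $p$ be the jet momentum, $s=p^2-m^2$, and $W$ a
Wilson line along a light-like vector $n$. The jet function $J(s;m)$ is the spectral
density of the field $n\!\!\!/\,W^\dagger\psi$, averaged over spin and color and normalized
to $\delta(s)$ at lowest order \cite{FHMS,HLS}. In terms of its Laplace transform,
\begin{equation}
\delta_N=\frac{\tilde J(t;m)}{\tilde J(t;0)}\,,\qquad
\tilde J(t;m)=\int_0^\infty\! ds\,e^{-st}J(s;m)\,,\qquad t=\frac N{Q^2}\,,
\end{equation}
so that $\rho=m^2t$. We need $J$ through relative order $\lambda^2\equiv s/m^2$.
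The contributing states contain the massive quark, with velocity close to a
reference vector $v$, and partons of energy $\mathcal O(m\lambda^2)$.

Besides hard and soft momenta, the amplitude may involve virtual momenta collinear to
$n$, with $(v\dt k,\,n\dt k,\,k_\perp)\sim m(1,\lambda^2,\lambda)$. Such regions do
contribute at next-to-leading power in the Drell--Yan process \cite{BBJV}.
Here they attach to the hard subgraph through operators of order $1$, $\lambda$ or
$\lambda^2$, and each case drops out.
\begin{itemize}
\item At order $1$, gauge invariance collects the collinear gluons into a Wilson line, and
the hard coefficient does not depend on their momenta. Every collinear integral,
even with power-suppressed couplings to soft partons, is then homogeneous under
$v\dt k\to c\,v\dt k$, $k_\perp\to\sqrt c\,k_\perp$, and vanishes.
\item At order $\lambda^2$, only the eikonal couplings of soft gluons to collinear lines are
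needed. These factor out \cite{BPS}. What remains is a collinear vacuum matrix element
with no scale for $n\dt k$, which vanishes.
\item At order $\lambda$, the operator contains one transverse gluon field, whose index must
be contracted with $\gamma_\perp$. With eikonal soft couplings it vanishes as in the previous
case. With one suppressed coupling it is of order $\lambda^2$. It then interferes only with the
spin-independent leading amplitude, and the spin trace is zero.
\end{itemize}

We are left with the matching onto HQET through order $1/m$. In the Lagrangian, the kinetic
operator has unit coefficient to all orders \cite{LM}, and the chromomagnetic operator
drops out of the spin trace. The field $W^\dagger\psi$ matches onto $W^\dagger h_v$ and
$W^\dagger\cD_\mu h_v/m$, with $\cD$ the covariant derivative.
The component $v\dt\cD$ vanishes by the equation of motion. The component $\cD_\perp$
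comes with $\gamma_\perp$ and drops out of the trace. The last component is a total derivative,
$W^\dagger n\dt\cD\,h_v=n\dt\partial\,(W^\dagger h_v)$.
Up to terms without a discontinuity, the correlator is therefore
\begin{equation}
\label{match}
\Pi=H\left[1+C_1\,\frac{n\dt(p-mv)}{m\,n\dt v}\right]\Pi_S+\dots\,,
\end{equation}
where $H$ and $C_1$ are hard coefficients. The function $\Pi_S$ is the soft expansion of the
propagator of a massive \emph{scalar} between the same Wilson lines, which contains exactly the
leading and the kinetic terms. Both $\Pi$ and $\Pi_S$ depend on $p$ only through $p^2$, whereas
$n\dt p$ can be varied at fixed $p^2$. Hence $C_1=0$, and the same hard factor multiplies
both powers.

We now choose $v=p/\sqrt{p^2}$. With a Euclidean $\cD$, the scalar propagator is
\[
\int_0^\infty dt\;e^{st}\exp\big[t\,(\cD^2-2\sqrt{p^2}\,v\dt\cD)\big]\,.
\]
The term $v\dt\cD$ generates a straight Wilson segment of length $\ell=2t\sqrt{p^2}$,
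joining the two light-like rays. Let $e^{b(\ell)}$ be the expectation value of this contour,
which is the jet function of \cite{JSS} in position space. To first order in $\cD^2$,
\begin{equation}
\Pi_S=\int_0^\infty\!dt\;e^{st}\,e^{b(\ell)}\left[1+\frac{X}{4p^2t}\right],\qquad
X\equiv\ell\int_0^\ell d\tau\,\langle\cD^2(\tau)\rangle\,,
\end{equation}
where the average is normalized by $e^b$. Denoting $d/d\log\ell$ by a prime, we have
$e^{b(\ell)}=e^{b(2mt)}[1+s\,b'/(2m^2)+\dots]$. The factor $s$ is removed by an integration
by parts in $t$, with no boundary term in dimensional regularization. Since
$\Pi=\int dt\,e^{st}\tilde J(t;m)$, we obtain
\begin{equation}
\label{Kdef}
\tilde J(t;m)=H\,e^{b(2mt)}\left[1+\frac K\rho+\dots\right],\qquad
K=\frac X4-\frac{b''+b'^2}{2}\,.
\end{equation}
The massive and massless jet functions are renormalized by the same mass-independent
factor \cite{HLS}. Thus $\delta_N$ is finite at each power of $1/\rho$, and the ratio $K$ of
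its first two terms is finite and independent of the renormalization scale.
By (\ref{Kdef}), $K$ depends on $m$ and $t$ only through $\ell=2mt$. It is therefore a series in the
coupling at $\mu_s=2e^{-\gamma_E}/\ell$ with numerical coefficients. This is Eq.~(\ref{main}).

\medskip
Let us now set up the computation of $K$. We put $\ell=1$ and use coordinates in the plane of
$v$ and $n$ with $x^2=x^+x^-$, $v=(1,1)$ and $n=(1,0)$. The contour, parametrized by $x^+$,
consists of three parts:
\[
{\rm I}:\ x^+<0,\ x^-=0;\qquad {\rm II}:\ 0<x^+=x^-<1;\qquad {\rm III}:\ x^+>1,\ x^-=1.
\]
The orientation of the rays is immaterial. In a Schwinger representation the exponent is a sum of
squared distances with non-negative weights. Positions along each ray enter it linearly,
with coefficients of one sign, so each ray can be reversed by a contour rotation.
All integrals are defined by analytic continuation. We abbreviate
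\[
\nu=1-\eps\,,\qquad \eta=2\eps-1\,,\qquad \chi=4\eps-1\,.
\]
In Feynman gauge the propagator is $\kappa\,\delta_{\mu\mu'}G_{ij}$, with $G_{ij}=(x_{ij}^2)^{-\nu}$,
$x_{ij}=x_i-x_j$ and $\kappa=\Gamma(\nu)/(4\pi^{2-\eps})$. The expansion parameter is
$h=g^2\kappa\,\ell^{2\eps}\to4a$. A gluon attached at $x_i$ carries the tangent vector $u_i$.
The operator $\cD^2$ sits at $x_0=\tau v$, and a symbol such as $\int_{1<0<2}$ means integration over all
the points in that order, including $0<\tau<1$.

Let $\partial_<$ and $\partial_>$ be the sums of the derivatives with respect to the attachment
points before and after $x_0$. Then $\cD^2$ acts in one of three ways: (i) as $\partial_<^2$;
(ii) by emitting one gluon, with $u\to\partial_>-\partial_<$;
(iii) by emitting two gluons, with $u^\mu u^{\mu'}\to\delta^{\mu\mu'}$.

We begin with the Abelian graphs. For later use we take a propagator $(x^2)^{w-1}$ of
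strength $h_w$; the free case is $w=\eps$. One-gluon exchange exponentiates, so that
$\langle\cD^2\rangle=\nabla^2b+(\nabla b)^2$, where $\nabla$ translates the part of the contour after $x_0$.
Elementary integrations give
\begin{gather}
b=C_Fh_w\,\frac{1-w}{2w^2(1-2w)}\,,\qquad
P\equiv n\dt\nabla b=C_Fh_w\,\frac{\tau^{2w-1}+(1-\tau)^{2w-1}-1}{2(1-2w)}\,,\\
I(w)\equiv\int_{1<0<2}u_1\dt u_2\,(x_{12}^2)^{w-2}=-\frac1{2(1-w)(1-2w)}\,.
\end{gather}
In $\nabla^2b$ the terms of type (ii) are total derivatives and vanish, leaving
\[
\int_0^1d\tau\,\nabla^2b=-4(1-w)(\eps-w)\,C_Fh_w\,I(w)\,.
\]
This is zero for the free propagator. Since $v\dt\nabla b=b'$, we have $(\nabla b)^2=4P(b'-P)$.
Moreover $\int_0^1d\tau\,P=b'/2$, so the singular term $b'^2$ in (\ref{Kdef}) cancels:
\begin{align}
\label{Kab}
K_{\rm Ab}={}&-C_Fh_w\,\frac{1-(w+\eps)/2}{1-2w}-\int_0^1d\tau\,P^2\,,\\
\int_0^1\!d\tau\,P^2={}&\frac{C_F^2\,h_wh_{w'}}{4(1-2w)(1-2w')}
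\left[1+\frac2{2w+2w'-1}+\frac{2\Gamma(2w)\Gamma(2w')}{\Gamma(2w+2w')}-\frac1w-\frac1{w'}\right].
\nonumber
\end{align}
We have allowed the two propagators to have different exponents. The bracket is analytic at the origin,
where it equals $-1-4[1+z(2)](w+w')+\dots$. For free propagators, $K_{\rm Ab}=-4C_Fa+4C_F^2a^2$.

\medskip
We turn to the $C_FC_A$ and $C_Fn_f$ terms of $X$. Up to a gauge term, the one-loop correction to the
propagator obeys $\partial^2\delta G=-h\,c\,G^2$, with
\[
c=\frac{(5-3\eps)\,C_A-2(1-\eps)\,n_f}{3-2\eps}\,.
\]
It contributes $C_Fh^2c\,I(2\eps)$ to $X$. The other graphs, before the insertion and in units of
$C_FC_Ah^2/2$, are
\begin{equation}
\int_{1<2<3}V\,Y\;-\int_{1<2<3<4}u_1\dt u_3\;u_2\dt u_4\;G_{13}G_{24}\,,
\end{equation}
where $V=u_1\dt u_2\;u_3\dt(\partial_1-\partial_2)+{\rm cyclic}$ and
$Y=\kappa\int d^dx\prod_{i=1}^3[(x-x_i)^2]^{-\nu}$.

The calculation is short because $\partial_1^2Y=-G_{12}G_{13}$, so the insertion nearly always cancels a
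propagator. For rule (i) this follows from translation invariance. For rule (ii) it follows from
\begin{align*}
V\big|_{u_1\to-\partial_1}={}&u_2\dt u_3\,(\partial_2^2-\partial_3^2)
-(u_2\dt\partial_2)(u_3\dt\partial_2)+(u_2\dt\partial_3)(u_3\dt\partial_3)\,,\\
V\big|_{u_2\to\partial_3-\partial_1}={}&u_1\dt u_3\,(2\partial_1^2+2\partial_3^2-\partial_2^2)
+4(u_1\dt\partial_3)(u_3\dt\partial_1)\\
&-(u_1\dt\partial_1)(u_3\dt\partial_1)-(u_1\dt\partial_3)(u_3\dt\partial_3)
-2(u_1\dt\partial_1)(u_3\dt\partial_3)\,.
\end{align*}
A term with a factor $u_i\dt\partial_i$ is a total derivative along the contour. On its boundary two points
coincide, and the remaining derivative is also total, so these terms integrate to zero.
Rule (iii) gives nothing on the three-gluon vertex, by color symmetry.
Including mirror images, the contributions are:
\begin{center}
\begin{tabular}{lll}
graph & position of $\cD^2$ & result\\ \hline
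vertex & between two gluons & $T_1-4I(2\eps)+2S_1$\\
vertex & at an outer gluon & $S_3$\\
vertex & at the middle gluon & $T_5-4S_1+S_2$\\
crossed & between two gluons & $T_2$\\
crossed & at an outer gluon & $-S_3$\\
crossed & at an inner gluon & $T_3+2S_1$\\
crossed & two-gluon emission & $T_4-S_2$
\end{tabular}
\end{center}
The integrals
\begin{gather*}
S_1=\int_{1<0<3}u_1\dt u_3\,G_{13}G_{03}\,,\qquad S_2=\int_{1<0<3}u_1\dt u_3\,G_{01}G_{03}\,,\\
S_3=2\int_{0<2<3}u_2\dt u_3\,G_{23}(G_{03}-G_{02})
\end{gather*}
cancel in the sum. What is left is
\begin{equation}
\label{Xna}
X\big|_{C_FC_A,\;C_Fn_f}=C_Fh^2\Big[(c-2C_A)\,I(2\eps)+\frac{C_A}2\sum_{i=1}^5T_i\Big],
\end{equation}
where
\begin{align*}
T_1&=2\int_{1<0<2<3}\big[2\,u_1\dt u_2\;u_3\dt\partial_2-2\,u_1\dt u_3\;u_2\dt\partial_3
-u_2\dt u_3\;u_1\dt(\partial_2-\partial_3)\big]G_{12}G_{13}\,,\\
T_2&=-2\int_{1<2<0<3<4}u_1\dt u_3\;u_2\dt u_4\;\partial_3G_{13}\cdot\partial_4G_{24}\,,\\
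T_3&=-4\int_{1<0<3<4}u_1\dt u_3\,(u_4\dt\partial_3G_{13})\,G_{04}\,,\qquad
T_4=-2\int_{0<3<4}u_3\dt u_4\,G_{03}G_{04}\,,\\
T_5&=4\int_{1<0<3}\big[(u_1\dt\partial_3)(u_3\dt\partial_1)-(u_1\dt\partial_1)(u_3\dt\partial_3)\big]
Y(x_1,x_0,x_3)\,.
\end{align*}
In $T_5$ we have added one of the vanishing total derivatives.

Apart from powers and an overall scale integral $1/\chi$, the first four terms involve only
\begin{align*}
M_k&=\int_0^1\!dy\,y^{k-\nu}\!\int_0^\infty\!d\sigma\,[(y+\sigma)(1+\sigma)]^{-\nu}\,,\\
R&=\int_{0<\tau<\sigma<1}\!\!d\tau\,d\sigma\,[\sigma(1-\tau)]^{-2\nu}
=\frac1{\eta^2}\left[1-\chi\,\frac{\Gamma(2\eps)^2}{\Gamma(4\eps)}\right].
\end{align*}
Integrating over $\tau$, we write $T_1=-2\nu\int x_{21}^-\,G_{12}G_{13}\,F$, with
\[
\begin{array}{lll}
\mbox{points }1,2,3& F&\mbox{contribution to }\chi T_1\\ \hline
\rm II,II,II& 2/x_{21}^+-2/x_{31}^+& -\nu/(\eps\eta^2)\\
\rm I,II,II& 1/x_{21}^--1/x_{31}^-& -2\nu(M_0-M_1)\\
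\rm II,II,III& 1/x_{21}^+-\frac12(1/x_{31}^++1/x_{31}^-)& 2\nu/(\eps\eta)+\eta/(2\eps^2)\\
\rm II,III,III& 1/x_{21}^+-1/x_{31}^+& -2/(\eps\eta)\\
\rm I,II,III& \frac12(1/x_{21}^++1/x_{31}^+)& \chi/(2\eps^2)
\end{array}
\]
In the last line the two $M_1$ terms cancel after an integration by parts along the ray.

In $T_2$ we use
$\partial_3G_{13}\cdot\partial_4G_{24}=2\nu^2G_{13}G_{24}[1/(x_{31}^+x_{42}^-)+1/(x_{31}^-x_{42}^+)]$.
For points 2 and 3 on II,
\[
\int_{1<2}\frac{u_1\dt v\;G_{13}}{x_{31}^+}=\frac{(x_{32}^+)^{-2\nu}}{2\nu}\,,\qquad
\int_{1<2}\frac{u_1\dt v\;G_{13}}{x_{31}^-}=\frac{(x_{32}^+)^{-2\nu}}{2\nu}-\frac{(x_3^+)^{-2\nu}}{2\nu\eps}\,,
\]
and similarly for point 4. The only other sectors are (I,I,II,II) and its mirror image.
In $T_3$, for point 3 on II, the integral over point 1 equals
$(x_3^+)^{-2\nu}/(2\eps)-(x_{30}^+)^{-2\nu}$ if $u_4=v$, and $-(x_{30}^+)^{-2\nu}/2$ if $u_4=n$.
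We find
\begin{align*}
\chi T_2&=\Big[\frac1{\eps^2}-\frac1\eta\Big]+\Big[2\nu(M_0-M_1)+\frac\nu{\eps^2}\Big],\\
\chi T_3&=\Big[\frac2{\eta^2}-\frac{2R}\eps\Big]-\Big[\frac2{\eps\eta}\Big]-\Big[2M_0+\frac1{\eps^2}\Big],
\qquad \chi T_4=-\Big[\frac1{\eta^2}\Big]+\Big[\frac1{\eps\eta}\Big].
\end{align*}
The brackets of $T_2$ follow the order just described. Those of $T_3$ and $T_4$ correspond to points 3, 4 on
(II,II), (II,III) and (III,III).

To expand $M_0$, we subtract from its inner integral the small-$y$ limit
$\Gamma(\eps)\Gamma(1-2\eps)/\Gamma(1-\eps)-y^\eps/\eps$. The remainder at $\eps=0$ is $-y\log y/(1-y)$.
This gives $M_0=1/(2\eps^2)+3z(2)+\mathcal O(\eps)$. Also $R=1/\eps+1-4z(2)\eps+\mathcal O(\eps^2)$, so that
\begin{equation}
\label{T14}
\chi\sum_{i=1}^4T_i=\frac2\eps-\frac3\eta-\frac{2R}\eps-2M_0=-\frac3{\eps^2}+3+2z(2)+\mathcal O(\eps)\,.
\end{equation}

The integrand of $T_5$ vanishes for parallel $u_1$ and $u_3$. We may thus take $x_1$ on I and
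$x_3=\sigma v$ on II, and double the result. With Feynman parameters $y_1+y_2+y_3=1$,
\[
Y=c_Y\int dy_1dy_2\,(y_1y_2y_3)^{-\eps}\Big(\sum_{i<j}y_iy_jx_{ij}^2\Big)^{\eta},\qquad
c_Y=\frac{\Gamma(1-2\eps)}{4\,\Gamma(1-\eps)^2}\,.
\]
Let $Y(\tau,\sigma)$ be its value at $(0,\tau v,\sigma v)$, and let $f(\tau,\sigma)=\int_{\rm I}dx_1^+\,n\dt\partial_3Y$.
The sum in brackets is linear in $x_1^+$. Hence $f$ is obtained by multiplying the integrand of
$Y(\tau,\sigma)$ by $-y_3(\sigma-\bar x)/(y_1\bar x)$, where $\bar x=y_2\tau+y_3\sigma$.
Since $v\dt\partial_1=-\partial_\tau-\partial_\sigma$, only boundary terms survive:
\[
T_5=8\int_0^1\!d\tau\,[f(0,\tau)+Y(\tau,\tau)]-8U\,,\qquad U=\int_0^1\!d\tau\,[f(\tau,1)+Y(\tau,1)]\,,
\]
with $f(0,\tau)=\tau^{2\eta}/(4\eps^2)$ and $Y(\tau,\tau)=-\tau^{2\eta}/(4\eps\eta)$.
In $U$ we change variables to $y=y_1$, $\xi=y_2/y_3$ and $x=(1-\tau)/(1+\xi\tau)$:
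\[
U=c_Y\!\int_0^\infty\!\frac{d\xi\;\xi^{\nu}}{(1+\xi)^{2\nu}}\int_0^1\!\frac{dx}{(1+\xi x)^{4\eps}}
\int_0^1\!dy\;y^{-\eps}(y+\xi x^2)^\eta\Big(1-\frac xy\Big).
\]
The first term of the last factor gives a finite integral,
\[
\frac14\int_0^\infty\frac{\xi\,d\xi}{(1+\xi)^2}
\left[\log\Big(1+\frac1\xi\Big)+\frac{2\arctan\sqrt\xi}{\sqrt\xi}\right]=\frac58\,z(2)\,.
\]
In the second term we extend the $y$ integral to infinity, which yields
\[
\frac1{4\eps}\int_0^\infty\!\frac{d\xi}{(1+\xi)^{2\nu}}\int_0^1\!\frac{dx\;x^{\eta}}{(1+\xi x)^{4\eps}}
=\frac1{8\eps^2(1-2\eps)}-z(2)+\mathcal O(\eps)\,.
\]
Here we used $\int_0^\infty d\xi\,{\rm Li}_2(-\xi)/(1+\xi)^2=-z(2)$. By the same integral, removing the
range $y>1$ adds $z(2)/8$. Therefore
\begin{equation}
\label{T5}
\chi T_5=\frac2{\eps^2}-\frac2{\eps\eta}-8\chi U=\frac3{\eps^2}-2z(2)+\mathcal O(\eps)\,.
\end{equation}
Eqs.~(\ref{T14}) and (\ref{T5}) give $\sum_iT_i=-3$ at $\eps=0$. Eq.~(\ref{Xna}) then equals
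$-8C_F(\beta_0-C_A)\,a^2$.

It remains to find $b''$. The renormalized exponent obeys
\cite{JSS}
\begin{equation}
\label{RG}
\frac{db}{d\log\mu}=2A\log\frac\mu{\mu_s}+4C_Fa+\gamma_1a^2+\dots\,,
\end{equation}
and its counterterm is linear in $\log\ell$. At $\mu=\mu_s$ this implies
$b''=2A+8\beta_0C_Fa^2+\mathcal O(a^3)$. Collecting the terms of (\ref{Kdef}),
\[
K=-A+C_F\,(4C_F+2C_A-6\beta_0)\,a^2+\mathcal O(a^3)\,.
\]
With $A_1=C_F/\pi$ and $A_2=(C_F/\pi^2)[C_A(67/36-z(2)/2)-5n_f/18]$, we obtain
\begin{equation}
\label{K12}
\begin{split}
K_1&=-\frac{C_F}\pi\,,\\
K_2&=\frac{C_F}{\pi^2}\left[\frac{C_F}4+C_A\left(\frac{z(2)}2-\frac{28}9\right)+\frac{19}{36}\,n_f\right]
\simeq-0.8825+0.0713\,n_f\,.
\end{split}
\end{equation}

In the Abelian theory we can go one order further. Light-by-light graphs start at four loops, so
Eq.~(\ref{Kab}) holds through three loops with the full propagator. In momentum space the latter is
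$a_V(k^2)/k^2$, where $a_V$ is the Abelian part of the coupling defined by the static potential \cite{Sch}:
\[
a_V=a-\frac{10}9n_f\,a^2+\left[\frac{100}{81}n_f^2-\Big(\frac{55}6-8z(3)\Big)C_Fn_f\right]a^3+\dots\,.
\]
Logarithms of $k^2$ are derivatives of $(k^2)^{-w}$ at $w=0$, where (\ref{Kab}) is analytic.
We may therefore set $\eps=0$ and, by Fourier transformation,
\[
h_w=4\,e^{-2\gamma_Ew}\,\frac{\Gamma(1-w)}{\Gamma(1+w)}\;a_V(\mu_s^2)\,,\qquad w\to-\frac d{d\log\mu_s^2}\,.
\]
To the required order, $h_w=4a_V$ and
\[
K_{\rm Ab}=-4C_F\Big(1+\frac32w+3w^2\Big)a_V+4C_F^2\big[a_V^2+(12+8z(2))\,a_V\,w\,a_V\big].
\]
Inserting $\beta_0=-2n_f/3$ and $\beta_1=-2C_Fn_f$, we recover the Abelian part of $K_2$ and find
\begin{equation}
\label{K3}
K_3\big|_{C_A=0}=\frac{C_F}{\pi^3}\left[C_Fn_f\left(\frac{35}{288}-\frac{z(2)}3-\frac{z(3)}2\right)
-\frac{31}{81}\,n_f^2\right].
\end{equation}
This is the complete three-loop coefficient for QED, with $C_F\to1$ and $n_f\to2n_f$.
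Without light fermions the series stops, and $K=-\alpha/\pi+\alpha^2/(4\pi^2)$ exactly.
We have not computed the terms of $K_3$ containing $C_A$.

\medskip
These results pass several checks. First, the double and single poles cancel between (\ref{T14}) and
(\ref{T5}), as the all-order argument requires. Second, at $\eps=1$ the function $G$ is constant, that is, a pure
gauge, so the bracket in (\ref{Xna}) must vanish. In that limit $c\to2C_A$, $R\to1/2$, $M_0\to-3/4$ and
$U\to-1/48$. The exact expressions in (\ref{T14}) and (\ref{T5}) then tend to $-1/2$ and $+1/2$.
This tests the finite rational terms.

Third, the one-gluon term can be recomputed in full QCD. For a gluon with virtuality $k^2$ and
light-cone fraction $x$, the real emission graphs give, up to relative order $\lambda^4$,
\[
J=4C_Fa\int dx\left[\frac{1-x}{xs}-\frac{m^2}{s^2}\right]\theta\Big(xs-\frac{x^2m^2}{1-x}-k^2\Big).
\]
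A propagator modified by $(-\mu^2/k^2)^w$ corresponds to the dispersive weight
$-(\sin\pi w/\pi)(\mu^2/k^2)^w\,dk^2/k^2$ \cite{BBB}. Setting $x=\xi s/(s+m^2)$, we find
\[
J=\frac{4C_Fa}s\,\frac{\sin\pi w}{\pi w}\Big(\frac{\mu m}s\Big)^{2w}
\int_0^1d\xi\;\xi^{-1-w}(1-\xi)^{1-w}\Big[1+(1-\xi)\frac s{m^2}\Big]^w .
\]
The Laplace transform of its first power correction is $-C_Fh_w(1-w/2)/[(1-2w)\rho]$, in agreement with
(\ref{Kab}). This confirms $K_1$ and the leading $n_f$ term of every $K_n$.

\medskip
To use Eq.~(\ref{main}) one also needs $D_2$. The massless jet function has the exponent
$\int(ds/s)(e^{-st}-1)\{\int_{\mu^2}^sA\,dk_\perp^2/k_\perp^2+B[\alpha_S(s)]\}$.
Multiplying by (\ref{LP}), we see that the leading-power terms of $J(s;m)$ which are linear in $C_F$ equal
$D[\alpha_S(\mu^2)]/s$ at $\mu=s/m$. They can be read from Eq.~(39) of \cite{JSS}:
\begin{equation}
\label{D2}
D_2=\frac{C_F}{\pi^2}\left[C_A\left(\frac54z(3)+\frac73z(2)-\frac{547}{108}\right)
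+n_f\left(\frac{47}{54}-\frac{z(2)}3\right)\right].
\end{equation}
This exceeds the value given in \cite{ADFT2} by $C_F\beta_0[z(2)-1]/(2\pi^2)$.
The cusp constant used there fixes a sum of anomalous dimensions. The $D$ functions also contain $\beta_0$
times one-loop constants, and these do not cancel in the sum. Eq.~(\ref{D2}) is a translation of \cite{JSS},
not a new computation.

Let us finally expand the resummed result. We set $\mu=m$, $a=a(m^2)$ and $L=\log(\rho\,e^{\gamma_E})$,
and define $\Gamma_1=(4\pi)^2A_2$ and $k_2=(4\pi)^2K_2$. By the one-loop result \cite{FHMS} and (\ref{RG}),
the logarithm of the leading-power part of $\tilde J(t;m)$ is
\begin{align*}
&C_Fa\,[4L^2+4L+8+2z(2)]+a^2\Big\{\frac83\beta_0C_FL^3+(\Gamma_1+4\beta_0C_F)L^2\\
&\qquad\qquad+[\gamma_1+2\beta_0C_F(4+z(2))]L+{\rm const}\Big\}+\dots\,,
\end{align*}
where \cite{JSS}
\[
\gamma_1=C_FC_A\Big(\frac{1396}{27}-\frac{23\pi^2}9-20z(3)\Big)+C_Fn_f\Big(\frac{2\pi^2}9-\frac{232}{27}\Big).
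\]
Write the first power correction to $\tilde J(t;m)$ as $\rho^{-1}\sum_{n,j}E_{nj}\,a^nL^j$.
Eq.~(\ref{main}) shows that $j\le2n-2$, and that $K_3$ first enters at $j=2n-6$.
The four highest towers are thus determined for every $n$. In particular, at three loops all the
logarithms are fixed:
\begin{align}
E_{34}={}&-32C_F^3\,,\qquad E_{33}=-64C_F^3-\frac{128}3\beta_0C_F^2\,,\nonumber\\
E_{32}={}&-[160+32z(2)]C_F^3-48\beta_0C_F^2-16\beta_0^2C_F+4C_F(k_2-\Gamma_1)\,,\\
E_{31}={}&-[128+32z(2)]C_F^3-[96+24z(2)]\beta_0C_F^2-8\beta_1C_F\nonumber\\
&-4C_F\gamma_1+4(C_F+\beta_0)\,k_2\,.\nonumber
\end{align}
Through two loops, the inverse transform gives the terms of order $s^0$ in the mass distribution.
With $l=\log(s/m^2)$,
\begin{align}
m^2J\big|_{s^0}={}&-4C_Fa+C_Fa^2\Big\{C_F\big[-16l^2+16l-28+8z(2)\big]\nonumber\\
&+C_A\Big[\frac{88}3l-\frac{448}9+8z(2)\Big]+n_f\Big[-\frac{16}3l+\frac{76}9\Big]\Big\}.
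\end{align}
The first term is the threshold limit of the known one-loop function
$C_Fa\,[s/(s+m^2)^2-(4/s)\log(1+s/m^2)]$ \cite{FHMS}. The second should equal the threshold limit of the
two-loop functions of \cite{HLS}; we have not carried out that comparison. Eq.~(\ref{main}), the
three-loop logarithms and Eq.~(\ref{K3}) go beyond that fixed-order result.

\end{document}
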